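\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ty}[1]{\textup{\textsf{(#1)}}}

\begin{document}

\title[Principal blocks with semidihedral defect groups]{Hearts of trivial source modules and principal blocks with semidihedral defect groups}
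\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koshitani, Lassueur and Sambale which classifies principal $2$-blocks with semidihedral defect groups up to splendid Morita equivalence. All non-nilpotent blocks, that of $M_{11}$ included, are handled by one criterion, which involves the trivial source modules with a single vertex. The corresponding classification for dihedral defect groups is not needed.
\end{abstract}

\maketitle

\section{Introduction}

According to Puig's Finiteness Conjecture \cite[(38.6)]{The95}, the blocks with a given defect group fall into finitely many splendid Morita equivalence classes. For principal $2$-blocks of tame representation type this is known. Klein-four defect groups were treated in \cite{CEKL11}, dihedral and generalized quaternion ones by Koshitani and Lassueur \cite{KL20a,KL20b}, and semidihedral ones by Koshitani, Lassueur and Sambale \cite{KLS22}. Recent work on non-principal tame blocks includes \cite{EEKLS26,KLTY26}. The purpose of this article is to simplify the proof in the semidihedral case.

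Let $q$ be an odd prime power. We write $\SL_2^\pm(q)$ and $\SU_2^\pm(q)$ for the groups of matrices of determinant $\pm1$ in $\GL_2(q)$ and $\GU_2(q)$. If $q$ is a square, $\PGL_2^*(q)$ is the sharply $3$-transitive subgroup of $\mathrm{P\Gamma L}_2(q)$ other than $\PGL_2(q)$. It contains $\PSL_2(q)$ with index~$2$.

\begin{Theorem}[{\cite[Theorem 1.1]{KLS22}}]\label{main}
Let $k$ be an algebraically closed field of characteristic~$2$, and let $P$ be semidihedral of order $2^n\geq 16$. Consider the following six families of groups with Sylow $2$-subgroup $P$:
\begin{itemize}
\item[\ty{bb}] $P$;
\item[\ty{ba1}] $\SL_2^\pm(q)$ with $4(q+1)_2=2^n$;
\item[\ty{ba2}] $\SU_2^\pm(q)$ with $4(q-1)_2=2^n$;
\item[\ty{ab}] $\PGL_2^*(q)$ with $q$ a square and $2(q-1)_2=2^n$;
\item[\ty{aa1}] $\PSL_3(q)$ with $4(q+1)_2=2^n$;
\item[\ty{aa2}] $\PSU_3(q)$ with $4(q-1)_2=2^n$.
\end{itemize}
\begin{enumerate}
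\item[\rm(a)] If $G$ is a finite group with Sylow $2$-subgroup $P$, then exactly one family contains a group $G'$ such that $B_0(kG)$ and $B_0(kG')$ are splendidly Morita equivalent. For every $G'$ in that family, the Scott module $\Sc(G\times G',\Delta P)$ induces such an equivalence.
\item[\rm(b)] Two groups in the same family have splendidly Morita equivalent principal blocks.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
The principal blocks with defect group $P$ satisfy Puig's Finiteness Conjecture.
\end{Corollary}

The proof in \cite{KLS22} uses a different method for each kind of group. It rests on the dihedral classification \cite[Theorem 1.1]{KL20a}, a lifting theorem for central extensions \cite[Proposition 3.3]{KL20b}, the Brauer indecomposability theorem of Koshitani and Tuvay \cite{KT21}, and Erdmann's Green correspondents for $\PSL_3(q)$ and $\PSU_3(q)$ \cite{Erd79}. It also needs an adaptation of \cite[\S5]{KL20a} to $\PGL_2^*(q)$ and a separate computation for $M_{11}$. We use none of these. Our main tool is Proposition~\ref{criterion}. Roughly, it says that a stable equivalence induced by the Scott module is a Morita equivalence if the non-trivial simple modules can be obtained from the trivial source modules with one fixed vertex, by removing trivial composition factors at the top and the bottom. To check this we only need the composition factors of a few classical permutation modules. The stable equivalences come from two short counting arguments in Section~\ref{sec:stable}.

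Several ideas are taken from earlier work. The plan of gluing a stable equivalence and then following the simple modules is that of \cite{KL20a,KLS22}. The removal of composition factors is a form of the stripping-off method \cite[Lemma A.1]{KMN11}. Scott modules of Borel subgroups are used for this purpose in \cite{KL20a,KLS24}, and trivial source modules with a given vertex are counted in \cite[\S4]{KLS22}. Lemma~\ref{local} reproves the case of \cite{KT21} that we need, by means of the kind of subgroup used in \cite[Theorem 1.4]{IK17} and \cite[\S4]{KL20a}. Lemma~\ref{central} takes the place of the general theory of central extensions in \cite{KL20b,KS23,Kuz26}.

\section{Notation and quoted results}

Groups are finite, and modules are finitely generated right modules. The trivial module is denoted by $k$, and $X\mid Y$ means that $X$ is isomorphic to a direct summand of $Y$. We put $B:=B_0(kG)$ and $B':=B_0(kG')$. As usual, $\ell(B)$ is the number of simple $B$-modules and $k(B)=\dim Z(B)$. A Morita equivalence is \emph{splendid} if it is induced by a trivial source bimodule.

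We freely use the following standard facts; see \cite{Bro85,NT89}.
\begin{itemize}
\item The Scott module $\Sc(G,H)$ is the only indecomposable summand of $k_H{\uparrow}^G$ with a trivial quotient. It is self-dual and depends only on a Sylow $2$-subgroup of $H$, which is a vertex.
\item Let $Y$ be a trivial source module and $Q$ a $2$-subgroup. The dimension of the Brauer construction $Y(Q)$ is the number of fixed points of $Q$ on a $Q$-stable basis. It is non-zero if and only if $Q$ lies in a vertex of a summand of $Y$.
\item Such a module lifts to characteristic zero, and its character $\chi_Y$ satisfies $\chi_Y(x)=\dim Y(\langle x\rangle)$ for $2$-elements $x$. Moreover $\dim\Hom_{kG}(Y,Y')=\langle\chi_Y,\chi_{Y'}\rangle$ for trivial source modules $Y$ and $Y'$.
\item There are $\ell(B_0(kN_G(R)))$ indecomposable trivial source $B$-modules with vertex $R$. If $N_G(R)$ is $2$-nilpotent, then $\Sc(G,R)$ is the only one.
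\end{itemize}

Whenever $G$ and $G'$ have a common Sylow $2$-subgroup $P$, we put
\[
M:=\Sc(G\times G',\Delta P),\qquad F:=-\otimes_BM,\qquad F^*:=-\otimes_{B'}M^*,
\]
where $\Delta P=\{(u,u)\mid u\in P\}$. Here $M$ is a $(B,B')$-bimodule dividing $kG\otimes_{kP}kG'$, and $M^*\cong\Sc(G'\times G,\Delta P)$. The functors $F$ and $F^*$ are exact and adjoint to each other on both sides. For $Q\leq P$, the module $M(\Delta Q)$ is a bimodule for the principal blocks of $C_G(Q)$ and $C_{G'}(Q)$, projective on either side.

We quote three general theorems. The first is due to Brou\'e \cite[Theorem 6.3]{Bro94} and Linckelmann \cite[Theorem 2.1]{Lin96}. Part (a) is stated in the form of \cite[Lemma 4.1]{KL20a}.

\begin{Theorem}\label{gluing}
Let $P\neq1$ be a common Sylow $2$-subgroup of $G$ and $G'$, and assume that the fusion systems $\cF_P(G)$ and $\cF_P(G')$ are equal.
\begin{enumerate}
\item[\rm(a)] If $M(\Delta Q)$ induces a Morita equivalence between $B_0(kC_G(Q))$ and $B_0(kC_{G'}(Q))$ for all $Q\leq P$ of order $2$, then $M$ induces a stable equivalence of Morita type.
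\item[\rm(b)] If $M$ induces a stable equivalence of Morita type, then $F$ and $F^*$ send simple modules to indecomposable modules.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.3 and its proof]{IK17}}]\label{IK}
Let $D$ be a $2$-subgroup of a group $\Gamma$ such that $\cF_D(\Gamma)$ is saturated. Suppose that $\Sc(N_\Gamma(Q),N_D(Q))$ remains indecomposable on restriction to $QC_\Gamma(Q)$ for every fully normalized $Q\leq D$. Then $\Sc(\Gamma,D)(Q)\cong\Sc(N_\Gamma(Q),N_D(Q))$ for all these $Q$.
\end{Theorem}

\begin{Theorem}[\cite{Alp76,Dad77}]\label{AD}
Let $N\trianglelefteq G$ have odd index, and suppose that $G=NC_G(P)$ for a Sylow $2$-subgroup $P$. Then restriction is an equivalence between the module categories of $B_0(kG)$ and $B_0(kN)$.
\end{Theorem}

We also need a formal observation.

\begin{Lemma}\label{adjoint}
If both $F$ and $F^*$ send simple modules to simple modules, then $M$ induces a Morita equivalence.
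\end{Lemma}

\begin{proof}
For simple $S$ and $S'$, the unit $S\to F^*F(S)$ and the counit $FF^*(S')\to S'$ are non-zero maps between simple modules, hence isomorphisms. By exactness and induction on the length, the unit and counit are isomorphisms on all modules.
\end{proof}

\section{Finite groups with semidihedral Sylow 2-subgroups}

From now on, except in Proposition~\ref{criterion}, $P$ is semidihedral of order $2^n$ and is a Sylow $2$-subgroup of $G$. Let $Z=\langle z\rangle$ be its center, $C$ its cyclic maximal subgroup and $V$ a four-subgroup. The Frattini subgroup $\Phi(P)$ has index $2$ in $C$. We recall two elementary properties of $P$.
\begin{enumerate}
\item[(P1)] If $x\in P\setminus Z$, then $C_P(x)$ is $C$ or has order $4$. If also $x^2\in Z$, then $x$ is conjugate to $xz$ in $P$.
\item[(P2)] For $Q\leq P$, the group $\Aut(Q)$ is a $2$-group unless $Q\cong V$ or $Q\cong Q_8$. The subgroups of each of these two kinds form one conjugacy class, and they satisfy $C_P(Q)=Z(Q)$ and $|N_P(Q):Q|=2$.
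\end{enumerate}
In particular $N_G(P)=PC_G(P)$ is $2$-nilpotent, and the Frattini argument gives $G=O^{2'}(G)C_G(P)$. Put $G_*:=O^{2'}(G/O_{2'}(G))$. Like \cite{KLS22}, we start from the classification of Alperin, Brauer and Gorenstein.

\begin{Theorem}[{\cite[Chapter II, \S\S2--3, and Third Main Theorem]{ABG70}}]
Either $G_*$ belongs to one of the six families of Theorem~\ref{main}, or $n=4$ and $G_*\cong M_{11}$.
\end{Theorem}

The \emph{type} of $G$ is the label of the family containing $G_*$, where $M_{11}$ is assigned the type \ty{aa1}. The type does not change on passing to a normal subgroup of odd index, or on factoring out a normal subgroup of odd order.

\begin{Lemma}\label{types}\leavevmode
\begin{enumerate}
\item[\rm(a)] Groups of the same type have the same fusion system on $P$.
\item[\rm(b)] We have $\ell(B)=1$ in type \ty{bb}, $\ell(B)=3$ in types \ty{aa1} and \ty{aa2}, and $\ell(B)=2$ otherwise. Moreover $k(B)=2^{n-2}+3$ in type \ty{ab}, and $k(B)=2^{n-2}+4$ in types \ty{ba1} and \ty{ba2}.
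\item[\rm(c)] If $G$ has type \ty{ab}, \ty{aa1} or \ty{aa2}, then all its involutions are conjugate, and $C_G(z)$ has type \ty{bb}, \ty{ba1} or \ty{ba2}, respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
The groups $G$ and $G_*$ have the same fusion system. By (P2) and Alperin's fusion theorem, it is determined by whether an automorphism of order $3$ is induced on $V$, and whether one is induced on $Q_8$. The two letters of the label record this, with \textsf{a} for yes and \textsf{b} for no; see \cite[Theorem 5.3]{CG12}. This gives (a) and the first claim of (c). Part (b) is in \cite[p.~231]{Ols75}.

For the rest of (c) we may take $G=G_*$. In $\PGL_2^*(q)$, the centralizer of $z$ has a dihedral subgroup of index $2$, so it is $2$-nilpotent. In $M_{11}$ it is $\GL_2(3)=\SL_2^\pm(3)$. In $\PSL_3(q)$ and $\PSU_3(q)$ it is the quotient of
\[
\GL_2(q)=\SL_2^\pm(q)\times C_{(q-1)/2},\quad\text{respectively}\quad \GU_2(q)=\SU_2^\pm(q)\times C_{(q+1)/2},
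\]
by a central subgroup of odd order, and the cyclic factors have odd order.
\end{proof}

The only information on individual blocks that we quote, apart from Lemma~\ref{types}(b), is the following list of $2$-modular decomposition numbers.

\begin{Lemma}\label{decomp}\leavevmode
\begin{enumerate}
\item[\rm(a)] \textup{\cite{Bur76}} The non-trivial simple modules in the principal block of $\PSL_2(q)$ have dimension $(q-1)/2$.
\item[\rm(b)] \textup{\cite{Erd79,Jam90}} For $q\equiv3\pmod4$, the permutation characters of $\PSL_3(q)$ on points and on flags are $1+\chi$ and $1+2\chi+\mathrm{St}$. Here $\chi$ and $\mathrm{St}$ are irreducible characters of degrees $q^2+q$ and $q^3$ in the principal block, and $\chi$ and $\mathrm{St}-1$ are irreducible modulo $2$.
\item[\rm(c)] \textup{\cite{Erd79}, \cite[Theorem 4.1]{His04}} For $q\equiv1\pmod4$, the permutation module of $\PSU_3(q)$ on the $q^3+1$ isotropic points has composition factors of dimensions $1$, $1$, $q^2-q$ and $(q-1)(q^2+1)$.
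\item[\rm(d)] \textup{\cite{Atlas,Jam73}} The permutation characters of $M_{11}$ on $12$ points and on the $55$ pairs of $11$ points are $1+\chi_{11}$ and $1+\chi_{10}+\chi_{44}$, indexed by degree. Modulo $2$, the characters $\chi_{10}$ and $\chi_{44}$ are irreducible and lie in the principal block, and $\chi_{11}=1+\chi_{10}$. The character $\chi_{44}$ vanishes on elements of order $4$.
\end{enumerate}
\end{Lemma}

\section{Hearts of trivial source modules}

A \emph{heart} of a $kG$-module $Y$ is a subquotient $Y_2/Y_1$ without trivial submodules or trivial quotients, such that $Y_1$ and $Y/Y_2$ have only trivial composition factors. Let $Y^\circ$ be the smallest submodule for which $Y/Y^\circ$ has only trivial composition factors, and let $Y^{\circ\circ}$ be the largest submodule of $Y^\circ$ with only trivial composition factors. Then $Y^\circ/Y^{\circ\circ}$ is a heart. Any heart satisfies $Y^\circ+Y_1=Y_2$ and $Y^\circ\cap Y_1=Y^{\circ\circ}$. So the heart $\cH(Y)$ is unique up to isomorphism, and it commutes with direct sums.

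We call $R\leq P$ a \emph{test subgroup} for $G$ if every indecomposable trivial source $B$-module with vertex $R$ has a semisimple heart, and every non-trivial simple $B$-module occurs in one of these hearts.

\begin{Proposition}\label{criterion}
Let $P\neq1$ be any common Sylow $2$-subgroup of $G$ and $G'$ with $\cF_P(G)=\cF_P(G')$. Suppose that $M$ induces a stable equivalence of Morita type, and that some $R\leq P$ is a test subgroup for both groups. Then $M$ induces a Morita equivalence.
\end{Proposition}

\begin{proof}
We make three remarks on $F$, which by symmetry also apply to $F^*$.

(1) \emph{$F$ preserves trivial source modules and does not enlarge vertices.} Indeed, if $Y\mid k_Q{\uparrow}^G$ with $Q\leq P$, then $F(Y)$ divides $k_Q{\uparrow}^G{\downarrow}_P{\uparrow}^{G'}=\bigoplus_g k_{Q^g\cap P}{\uparrow}^{G'}$. Each $Q^g\cap P$ is conjugate to a subgroup of $Q$ in $G$, and hence in $G'$.

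(2) \emph{$F(k)\cong k$.} The module $F(k)$ divides $k_P{\uparrow}^{G'}$ and has a trivial quotient because $M$ does. It is indecomposable by Theorem~\ref{gluing}(b), so it is $\Sc(G',P)=k$.

(3) \emph{$F(\cH(Y))\cong\cH(F(Y))$.} By (2) and exactness, $F$ preserves the modules with only trivial composition factors. By (2) for $F^*$ and adjointness, it preserves the modules without trivial submodules or quotients.

Now let $S'$ be a non-trivial simple $B'$-module. Choose an indecomposable trivial source $B'$-module $Y'$ with vertex $R$ and $S'\mid\cH(Y')$. Since $Y'\mid FF^*(Y')$, we have $Y'\mid F(Y)$ for some indecomposable summand $Y$ of $F^*(Y')$. By (1), applied to both functors, $Y$ is a trivial source module with vertex $R$. Thus $\cH(Y)$ is semisimple, and (3) gives
\[
S'\mid\cH(F(Y))\cong F(\cH(Y)).
\]
Hence $S'\mid F(S)$ for a simple module $S$, and $S'\cong F(S)$ by Theorem~\ref{gluing}(b). Then $S\mid F^*F(S)\cong F^*(S')$, and the same theorem gives $F^*(S')\cong S$. So $F^*$ preserves simple modules. By symmetry so does $F$, and Lemma~\ref{adjoint} applies.
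\end{proof}

\begin{Proposition}\label{test}
Assume that $O_{2'}(G)=1$.
\begin{enumerate}
\item[\rm(a)] In types \ty{ba1} and \ty{ba2}, the group $Z$ is central in $G$, and $V/Z$ and $C/Z$, respectively, are test subgroups for $G/Z$.
\item[\rm(b)] In types \ty{ab}, \ty{aa1} and \ty{aa2}, the groups $\Phi(P)$, $V$ and $C$, respectively, are test subgroups for $G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (a), $Z=Z(G_*)$ is normal of order $2$ in $G$, hence central. Write $K$ for $G/Z$ in (a) and for $G$ in (b), and let $R$ be the subgroup in question. By Theorem~\ref{AD}, restriction to the image of $G_*$ in $K$ is an equivalence of principal blocks. It preserves the trivial module and, the index being odd, vertices and sources. So we may assume that $G=G_*$.

Except in type \ty{aa1}, the group $R$ is cyclic, and $C_K(R)$ is dihedral or has cyclic Sylow $2$-subgroups. Then $N_K(R)$ is $2$-nilpotent, and $\Sc(K,R)$ is the only module to consider. We shall use that a doubly transitive permutation module of even degree is a Scott module. Indeed, its endomorphism ring is spanned by the identity and the all-one matrix, whose square is zero, so this ring is local.

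\smallskip\noindent$\bullet$ \textsl{Types \ty{ba1} and \ty{ba2}.} Here $K\cong\PGL_2(q)$. Let $Y$ be its permutation module on the projective line. A point stabilizer has a cyclic Sylow $2$-subgroup of order $(q-1)_2$. In type \ty{ba1} this is the image of the four-group of matrices $\mathrm{diag}(\pm1,\pm1)$. In type \ty{ba2} it has order $2^{n-2}$, and $C/Z$ is the only cyclic subgroup of that order in $P/Z$. Thus $Y=\Sc(K,R)$.

Let $S$ be the module of vectors in $Y$ with coordinate sum zero, modulo the constant vectors. On the group of translations, $S$ is the sum of the $q-1$ non-trivial linear characters, and the stabilizer of $\infty$ permutes these transitively. So $S$ is simple and $\cH(Y)=S$. This suffices because $\ell(B)=2$.

\smallskip\noindent$\bullet$ \textsl{Type \ty{ab}.} Define $Y$ and $S$ in the same way for $G=\PGL_2^*(q)$. As $G$ is $3$-transitive, $S$ is again simple. Its restriction to $N:=\PSL_2(q)$ is multiplicity-free, and reducible by Lemma~\ref{decomp}(a). Clifford theory gives $S{\downarrow}_N{\uparrow}^G\cong S\oplus S$.

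A point stabilizer in $N$ has a cyclic Sylow $2$-subgroup of order $2^{n-2}$, and $\Phi(P)$ is the only such subgroup of the dihedral group $P\cap N$. So $Y{\downarrow}_N=\Sc(N,\Phi(P))$. By Green's indecomposability theorem, $Y{\downarrow}_N{\uparrow}^G=\Sc(G,\Phi(P))$. Its heart is $S\oplus S$, and again $\ell(B)=2$.

\smallskip\noindent$\bullet$ \textsl{Type \ty{aa2}.} The action on isotropic points is doubly transitive, and a point stabilizer has a cyclic Sylow $2$-subgroup of order $(q^2-1)_2=2^{n-1}$. So the permutation module is $\Sc(G,C)$. By Lemma~\ref{decomp}(c), its heart is a self-dual module of length two whose factors have different dimensions. It is therefore their direct sum. This suffices because $\ell(B)=3$.

\smallskip\noindent$\bullet$ \textsl{Type \ty{aa1}.} We have $C_G(V)=V\times O_{2'}(C_G(V))$ and $N_G(V)/C_G(V)\cong\mathfrak S_3$. Hence there are at most two indecomposable trivial source $B$-modules with vertex $V$. As $\ell(B)=3$, it is enough to label the non-trivial simple $B$-modules $S_1$, $S_2$ so that
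\begin{itemize}
\item $S_1$ is a trivial source module with vertex $V$, and
\item $\Sc(G,V)$ has composition factors $k,k,S_2$.
\end{itemize}

Let $G=\PSL_3(q)$. The number of points is odd, so by Lemma~\ref{decomp}(b) the permutation module on points is $k\oplus S_1$ with $S_1$ simple. The permutation module $Y$ on flags has composition factors $k,k,S_1,S_1,S_2$. By characters, $\Hom(S_1,Y)$ and $\Hom(Y,S_1)$ both have dimension $2$, so $Y\cong S_1\oplus S_1\oplus Y_0$. A flag stabilizer has $V$ as a Sylow $2$-subgroup. Thus $S_1$ is relatively $V$-projective, and $V$ is a vertex since $(\dim S_1)_2=|P:V|$. Finally, $\Sc(G,V)$ divides $Y_0$, has dimension divisible by $4$, and has both a trivial submodule and a trivial quotient. So it equals $Y_0$.

Let $G=M_{11}$. The action on $12$ points is doubly transitive with stabilizer $\PSL_2(11)$, so it affords $\Sc(G,V)$. By Lemma~\ref{decomp}(d) its composition factors are $k,k,S_2$ with $\dim S_2=10$. The permutation module on pairs is self-dual with composition factors of distinct dimensions, hence semisimple. So the simple module $S_1$ of dimension $44$ is a trivial source module with character $\chi_{44}$. A vertex of $S_1$ contains no element of order $4$, and has order at least $4$ because $8\nmid44$. It is therefore conjugate to $V$.
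\end{proof}

\section{Stable equivalences induced by Scott modules}\label{sec:stable}

In this section $P$ is a Sylow $2$-subgroup of both $G$ and $G'$, and we assume that $\cF:=\cF_P(G)=\cF_P(G')$.

\begin{Lemma}\label{local}\leavevmode
\begin{enumerate}
\item[\rm(a)] $M(\Delta Z)\cong\Sc(C_G(z)\times C_{G'}(z),\Delta P)$.
\item[\rm(b)] If $Q\leq P$ is not $\cF$-conjugate to a subgroup of $Z$, then $C_G(Q)$ and $C_{G'}(Q)$ are $2$-nilpotent, and $\dim M(\Delta Q)=|C_G(Q)|_2=|C_{G'}(Q)|_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The fusion system of $\Gamma:=G\times G'$ on $\Delta P$ is a copy of $\cF$, so it is saturated. We check the hypothesis of Theorem~\ref{IK}. Let $Q\leq P$ be fully normalized and put $N:=N_\Gamma(\Delta Q)$. If $Q\leq Z$, then $N=C_\Gamma(\Delta Q)$ and there is nothing to check.

Let $Q\not\leq Z$. Then $T:=C_P(Q)$ is a Sylow $2$-subgroup of $C_G(Q)$ and of $C_{G'}(Q)$. By (P1) it is cyclic or a four-group. In the second case $Q\leq C_P(T)=T$, so an involution of $T$ is central in both centralizers. In either case they are $2$-nilpotent by Burnside's theorem. Put $O:=O_{2'}(C_\Gamma(\Delta Q))$. Then $N/O$ is an extension of a group of order $|T|^2$ by $\Aut_\cF(Q)$, and $N_P(Q)/T$ is a Sylow $2$-subgroup of $\Aut_\cF(Q)$.

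We claim that $N$ has a subgroup $L$ of index $|T|$ with Sylow $2$-subgroup $\Delta N_P(Q)$. If $\Aut_\cF(Q)$ is a $2$-group, take $L=O\,\Delta N_P(Q)$. Otherwise (P2) shows that $W:=N/(O\,\Delta Q)$ is an extension of a group of order $|T|$ by $\Out_\cF(Q)\cong\mathfrak S_3$. The image of $\Delta N_P(Q)$ in $W$ is generated by an involution $s$ lying over a transposition. Choose a conjugate $s'$ of $s$ lying over another transposition. The dihedral group $\langle s,s'\rangle$ has order divisible by $3$, so $s$ lies in a subgroup of $W$ isomorphic to $\mathfrak S_3$. Take for $L$ its preimage in $N$.

Every $2$-subgroup of $L$ is conjugate into $\Delta P$, and so meets $G\times1$ trivially. Hence $T\times1$ acts freely, and thus regularly, on the cosets of $L$ in $N$. Therefore $k_L{\uparrow}^N$ is indecomposable even as a module for $T\times1$. It follows that $\Sc(N,\Delta N_P(Q))=k_L{\uparrow}^N$, which has dimension $|T|$ and satisfies the hypothesis of Theorem~\ref{IK}. That theorem gives (a), and it gives (b) once $Q$ is replaced by a fully normalized conjugate.
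\end{proof}

\begin{Lemma}\label{central}
Suppose that $Z$ is central in $G$ and in $G'$, and use bars for quotients by $Z$. Then $\bar M:=M/M(z-1)$ is isomorphic to $\Sc(\bar G\times\bar G',\Delta\bar P)$, and it induces a stable equivalence of Morita type between $B_0(k\bar G)$ and $B_0(k\bar G')$.
\end{Lemma}

\begin{proof}
The group $\Delta Z$ acts trivially on $M$. So $\bar M$ is a summand of $k\bar G\otimes_{k\bar P}k\bar G'$ with a trivial quotient, and $\bar M=M_0\oplus M_1$ with $M_0=\Sc(\bar G\times\bar G',\Delta\bar P)$.

Let $t\in P$ be such that $\bar t$ is an involution. By Lemma~\ref{local}(b), the centralizers of $t$ in $G$ and $G'$ are $2$-nilpotent, with Sylow $2$-subgroups of order $c:=\dim M(\Delta\langle t\rangle)$. By (P1), $t$ is conjugate to $tz$ in $P$, so these centralizers have index $2$ in the preimages of $C_{\bar G}(\bar t)$ and $C_{\bar G'}(\bar t)$. The principal blocks of the last two groups are therefore group algebras of $2$-groups of order $c$.

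Choose a $(P\times P)$-stable basis of $M$. The group $1\times Z$ permutes it freely, and the orbits form a basis of $\bar M$. An orbit is fixed by $(t,t)$ exactly when its two elements are both fixed by $(t,t)$ or both fixed by $(t,tz)$, and these cases exclude each other. As $(t,t)$ and $(t,tz)$ are conjugate in $P\times P$, we get
\[
\dim\bar M(\Delta\langle\bar t\rangle)=\tfrac12(c+c)=c.
\]
The summand $M_0(\Delta\langle\bar t\rangle)$ is non-zero, and projective on either side over a local algebra of dimension $c$. So it is free of rank one on either side, and $M_1(\Delta\langle\bar t\rangle)=0$. In particular $M_0(\Delta\langle\bar t\rangle)$ induces a Morita equivalence. Since $\bar G$ and $\bar G'$ have the same fusion system on $\bar P$, Theorem~\ref{gluing}(a) shows that $M_0$ induces a stable equivalence of Morita type.

The summands of $M_1$ have vertices in $\Delta\bar P$, so by the above $M_1$ is projective. Suppose that $M_1\neq0$. Then there is an indecomposable projective module $X$ for $(G\times G')/\Delta Z$ with an injection $X/X(z-1)\to\bar M$. Lift it to $f\colon X\to M$. Multiplication by $z-1$ identifies $X/X(z-1)$ and $\bar M$ with the fixed points of $1\times Z$ on $X$ and $M$. Hence $f$ is injective on the socle of $X$. So $f$ is injective and splits, which is impossible because $M$ is indecomposable with vertex $\Delta P$.
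\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{Proposition}\label{same}
If $G$ and $G'$ have Sylow $2$-subgroup $P$ and are of the same type, then $M$ induces a splendid Morita equivalence between $B$ and $B'$.
\end{Proposition}

\begin{proof}
The groups $O_{2'}(G)$ and $O_{2'}(G')$ act trivially on the principal blocks, and $M$ is inflated from the corresponding Scott module for the quotients. So we may assume that both are trivial. The fusion systems agree by Lemma~\ref{types}(a). In type \ty{bb} we have $G=G'=P$ and $M=kP$.

In types \ty{ba1} and \ty{ba2}, Lemma~\ref{central} and Propositions~\ref{criterion} and~\ref{test}(a) show that $\bar M$ induces a Morita equivalence. Since $Z$ acts trivially on each simple $B$-module $S$, the module $F(S)\cong S\otimes_{k\bar G}\bar M$ is simple. The same holds for $F^*$, and Lemma~\ref{adjoint} applies.

In the other types, Lemma~\ref{types}(c) shows that $C_G(z)$ and $C_{G'}(z)$ are of the same type, which is one of the three just treated. So $M(\Delta Z)$ induces a Morita equivalence between their principal blocks, by Lemma~\ref{local}(a). Every subgroup of order $2$ in $\Delta P$ is conjugate to $\Delta Z$ in $G\times G'$. Thus $M$ induces a stable equivalence of Morita type by Theorem~\ref{gluing}(a), and a Morita equivalence by Propositions~\ref{criterion} and~\ref{test}(b).
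\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Every $G$ has the type of some group in the six families, namely $G_*$, or $\PSL_3(3)$ if $G_*\cong M_{11}$. So Proposition~\ref{same} gives (b), and all of (a) except the uniqueness of the family.

By Lemma~\ref{types}(b), the Morita invariants $\ell(B)$ and $k(B)$ separate the families, apart from the pairs \ty{ba1}, \ty{ba2} and \ty{aa1}, \ty{aa2}. Let $G$ belong to \ty{ba1} or \ty{aa1}, let $G'$ belong to \ty{ba2} or \ty{aa2}, and suppose that $E$ is a splendid Morita equivalence from $B$ to $B'$. Its bimodule divides $kG\otimes_{kQ}kG'$ for some $2$-group $Q$ embedded in both groups. By the Mackey formula, applied to $E$ and its inverse, $E$ preserves trivial source modules and the orders of vertices. Since $N_{G'}(P)$ is $2$-nilpotent, it follows that $E(k)\cong k$.

The proof of Proposition~\ref{test} shows that $\Sc(G,V)$ has exactly two trivial composition factors. It also shows that every non-trivial simple $B'$-module has dimension divisible by $q-1$, where $q\equiv1\pmod4$ is the parameter of $G'$. Hence
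\[
\dim E(\Sc(G,V))\equiv2\pmod4.
\]
But this module has a vertex of order $4$, so its dimension is divisible by $2^{n-2}\geq4$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{EEKLS26}

\bibitem[Alp76]{Alp76} {\sc J.L.~Alperin}, \emph{Isomorphic blocks}, J.~Algebra \textbf{43} (1976), 694--698.

\bibitem[ABG70]{ABG70} {\sc J.L.~Alperin, R.~Brauer, D.~Gorenstein}, \emph{Finite groups with quasi-dihedral and wreathed Sylow $2$-subgroups}, Trans.~Amer.~Math.~Soc. \textbf{151} (1970), 1--261.

\bibitem[Bro85]{Bro85} {\sc M.~Brou\'e}, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc.~Amer.~Math.~Soc. \textbf{93} (1985), 401--408.

\bibitem[Bro94]{Bro94} {\sc M.~Brou\'e}, \emph{Equivalences of blocks of group algebras}, in: Finite Dimensional Algebras and Related Topics, Kluwer, Dordrecht, 1994, 1--26.

\bibitem[Bur76]{Bur76} {\sc R.~Burkhardt}, \emph{Die Zerlegungsmatrizen der Gruppen $\PSL(2,p^f)$}, J.~Algebra \textbf{40} (1976), 75--96.

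\bibitem[Atlas]{Atlas} {\sc J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker, R.A.~Wilson}, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[CEKL11]{CEKL11} {\sc D.A.~Craven, C.W.~Eaton, R.~Kessar, M.~Linckelmann}, \emph{The structure of blocks with a Klein four defect group}, Math.~Z. \textbf{268} (2011), 441--476.

\bibitem[CG12]{CG12} {\sc D.A.~Craven, A.~Glesser}, \emph{Fusion systems on small $p$-groups}, Trans.~Amer.~Math.~Soc. \textbf{364} (2012), 5945--5967.

\bibitem[Dad77]{Dad77} {\sc E.C.~Dade}, \emph{Remarks on isomorphic blocks}, J.~Algebra \textbf{45} (1977), 254--258.

\bibitem[EEKLS26]{EEKLS26} {\sc C.~Eaton, F.~Eisele, R.~Kessar, M.~Linckelmann, A.A.~Schaeffer Fry}, \emph{On $2$-blocks with quaternion defect groups}, arXiv:2608.12052.

\bibitem[Erd79]{Erd79} {\sc K.~Erdmann}, \emph{On $2$-blocks with semidihedral defect groups}, Trans.~Amer.~Math.~Soc. \textbf{256} (1979), 267--287.

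\bibitem[His04]{His04} {\sc G.~Hiss}, \emph{Hermitian function fields, classical unitals, and representations of $3$-dimensional unitary groups}, Indag.~Math. (N.S.) \textbf{15} (2004), 223--243.

\bibitem[IK17]{IK17} {\sc H.~Ishioka, N.~Kunugi}, \emph{Brauer indecomposability of Scott modules}, J.~Algebra \textbf{470} (2017), 441--449.

\bibitem[Jam73]{Jam73} {\sc G.D.~James}, \emph{The modular characters of the Mathieu groups}, J.~Algebra \textbf{27} (1973), 57--111.

\bibitem[Jam90]{Jam90} {\sc G.D.~James}, \emph{The decomposition matrices of $\GL_n(q)$ for $n\leq10$}, Proc.~London Math.~Soc. (3) \textbf{60} (1990), 225--265.

\bibitem[KL20a]{KL20a} {\sc S.~Koshitani, C.~Lassueur}, \emph{Splendid Morita equivalences for principal $2$-blocks with dihedral defect groups}, Math.~Z. \textbf{294} (2020), 639--666.

\bibitem[KL20b]{KL20b} {\sc S.~Koshitani, C.~Lassueur}, \emph{Splendid Morita equivalences for principal blocks with generalised quaternion defect groups}, J.~Algebra \textbf{558} (2020), 523--533.

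\bibitem[KLS22]{KLS22} {\sc S.~Koshitani, C.~Lassueur, B.~Sambale}, \emph{Splendid Morita equivalences for principal blocks with semidihedral defect groups}, Proc.~Amer.~Math.~Soc. \textbf{150} (2022), 41--53; arXiv:2010.08541.

\bibitem[KLS24]{KLS24} {\sc S.~Koshitani, C.~Lassueur, B.~Sambale}, \emph{Principal $2$-blocks with wreathed defect groups up to splendid Morita equivalence}, arXiv:2310.13621.

\bibitem[KLTY26]{KLTY26} {\sc S.~Koshitani, C.~Lassueur, \.I.~Tuvay, D.~Y{\i}lmaz}, \emph{Maximal defect $2$-blocks with dihedral defect groups up to splendid Morita equivalence}, arXiv:2611.22560.

\bibitem[KMN11]{KMN11} {\sc S.~Koshitani, J.~M\"uller, F.~Noeske}, \emph{Brou\'e's abelian defect group conjecture holds for the sporadic simple Conway group $\mathrm{Co}_3$}, J.~Algebra \textbf{348} (2011), 354--380.

\bibitem[KT21]{KT21} {\sc S.~Koshitani, \.I.~Tuvay}, \emph{The Brauer indecomposability of Scott modules with semidihedral vertex}, arXiv:1908.05536.

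\bibitem[KS23]{KS23} {\sc N.~Kunugi, K.~Suzuki}, \emph{Relative stable equivalences of Morita type for the principal blocks of finite groups and relative Brauer indecomposability}, arXiv:2304.05016.

\bibitem[Kuz26]{Kuz26} {\sc Y.~Kuzuhara}, \emph{Lifting stable equivalences of Morita type via central $p$-extensions}, arXiv:2612.36550.

\bibitem[Lin96]{Lin96} {\sc M.~Linckelmann}, \emph{Stable equivalences of Morita type for self-injective algebras and $p$-groups}, Math.~Z. \textbf{223} (1996), 87--100.

\bibitem[NT89]{NT89} {\sc H.~Nagao, Y.~Tsushima}, \emph{Representations of Finite Groups}, Academic Press, 1989.

\bibitem[Ols75]{Ols75} {\sc J.B.~Olsson}, \emph{On $2$-blocks with quaternion and quasidihedral defect groups}, J.~Algebra \textbf{36} (1975), 212--241.

\bibitem[Th\'e95]{The95} {\sc J.~Th\'evenaz}, \emph{$G$-Algebras and Modular Representation Theory}, Clarendon Press, Oxford, 1995.

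\end{thebibliography}
\end{document}
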